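\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{cor}[pro]{Corollary}
\newtheorem{lem}[pro]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[pro]{Remark}
\newtheorem{dfn}[pro]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\hn}{\mathcal{H}}
\newcommand{\mba}{{\overline{M}}}
\newcommand{\aba}{{\overline{A}}}
\newcommand{\bou}{\mathbf{B}}
\newcommand{\tra}{\mathbf{tr}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\Qo}{Q^\circ}
\DeclareMathOperator{\jac}{jac}
\DeclareMathOperator{\supp}{supp}

\title[The trace theorem on subanalytic manifolds]{A short proof of the trace theorem on bounded subanalytic manifolds}
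\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the following theorem of A.~Valette and G.~Valette. If a bounded subanalytic manifold $M\subset\R^n$ is connected at each point of its frontier and $p<\infty$ is large, then $\Cc^\infty(\mba)$ is dense in $W^{1,p}(M)$, there is a bounded trace operator on each subanalytic set $A\subset \mba\setminus M$, and the functions with zero trace on the strata of $A$ are limits of smooth functions vanishing near $\aba$. The proof needs neither Lipschitz geometry nor induction on strata. We cover $\mba$ by analytic images of a cube, apply the inequalities of Morrey and Hardy on the cube, and conclude with Baire's theorem.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{trace}, A.~Valette and G.~Valette extended the classical theory of traces to the space $W^{1,p}(M)$, for $M$ a bounded subanalytic submanifold of $\R^n$ and $p$ large. The frontier of $M$ is allowed to have arbitrary subanalytic singularities. Their theorem has since served in the study of the Laplace equation \cite{laplace} and of Neumann regular functions \cite{neumann}. The purpose of this article is to give it a simpler proof.

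The theorem concerns normal manifolds, that is, those which are connected at each frontier point (Definition \ref{dfn_normal}). It says that, for $p$ large, $\Cc^\infty(\mba)$ is dense in $W^{1,p}(M)$ (Theorem \ref{thm_trace} $(i)$), that restriction to a subanalytic subset $A$ of the frontier is a bounded operator into $L^p(A)$ (Theorem \ref{thm_trace} $(ii)$), and that the smooth functions vanishing near $\aba$ are dense among the functions with zero trace on the strata of $A$ (Theorem \ref{thm_trace} $(iii)$). Normality is necessary (Corollary \ref{cor_normal}), and an example in \cite{neumann} shows that the threshold for $p$ depends on the singularities and not only on the dimension.

The proof in \cite{trace} rests on two theorems of Lipschitz geometry: the Lipschitz conic structure of subanalytic germs \cite{gvpoincare} and the existence of bi-Lipschitz trivial stratifications \cite{mostowski,parusinski}. The first gives a homotopy operator near each point, and the second a mollifier along each stratum. Each of the three assertions is then proved by its own induction. The later articles that we know of \cite{lprime,laplace,neumann,measures} either quote the theorem or work with the same tools.

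We replace this apparatus by a covering of $\mba$ with finitely many analytic images of a cube, on which the Jacobian and the distance to a given point behave like monomials (Lemma \ref{lem_cubes}). It comes directly from Hironaka's classical theorems. Morrey's inequality on the cube then shows that Sobolev functions are H\"older continuous on $\mba$ (Proposition \ref{pro_holder}), which reduces $(ii)$ and $(iii)$ to $(i)$ in a few lines. For $(i)$ we make two observations. First, a Poincar\'e inequality with a small error term holds at each frontier point, because every cube either satisfies Hardy's inequality in one variable or is too thin to matter (Lemma \ref{lem_poincare}). Second, no control of the constant of this inequality along the frontier is needed, because Baire's theorem provides enough uniformity. This is why we can dispense with trivializations along strata.

Several ingredients are borrowed. H\"older continuity for large $p$ was proved, for the inner metric and by way of the Lipschitz conic structure, by G.~Valette \cite{lprime}. Lemma \ref{lem_poincare} is the counterpart of the estimate of the operator $\Theta^M$ in \cite{trace}. Reducing an analytic question to monomials is the method of Atiyah \cite{atiyah}, and Hironaka's theorems were applied to Markov and Sobolev type inequalities for smooth functions on subanalytic domains in \cite{pp,bosmil}. Gluing constants with a partition of unity is the discrete convolution of analysis on metric spaces \cite{hkst}, the truncation used for $(iii)$ is standard \cite{ah}, and Baire's theorem is used as in the classical proof of the Looman--Menchoff theorem. Since we rely on resolution of singularities, our proof does not cover the polynomially bounded o-minimal structures to which the method of \cite{trace} also applies.

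\subsection{Some notations}
We fix a bounded subanalytic $\Cc^\infty$ submanifold $M$ of $\R^n$ of dimension $m\ge 1$ (if $m=0$ then $M$ is finite and there is nothing to prove). Integrals on $M$ refer to the Hausdorff measure $\hn^m$. The frontier $\delta M:=\mba\setminus M$ is compact, since $M$ is locally closed. We write $\bou(x,\ep)$ for an open euclidean ball and $d(x,E)$ for the euclidean distance to a set.

The space $W^{1,p}(M)$ carries the norm $\|u\|_{W^{1,p}(M)}:=\|u\|_{L^p(M)}+\|\pa u\|_{L^p(M)}$, where $\pa u$ is the distributional gradient, and $p$ is always finite. By the Meyers--Serrin theorem, $\Cc^\infty(M)\cap W^{1,p}(M)$ is dense in it. The elements of $\Cc^\infty(\mba)$ are the restrictions of smooth functions on $\R^n$, and multiplication by any of them is a bounded operator on $W^{1,p}(M)$. For $X$ compact, $\Cc^{0,\alpha}(X)$ is the Banach space of functions that are $\alpha$-H\"older for the euclidean distance.

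We set $Q:=[0,1]^m$, $\Qo:=(0,1)^m$, and $t^a:=t_1^{a_1}\cdots t_m^{a_m}$ for $a\in\N^m$, where $0\in\N$. A mapping is analytic on a closed cube if it is analytic on a neighborhood of it. For a mapping $\varphi$ from a subset of $\R^m$ to $\R^n$, we put $\jac\varphi:=\det({}^{\mathbf t}D\varphi\, D\varphi)^{1/2}$. Finally, $f\lesssim g$ means that $f\le Cg$ for some constant $C$, and $f\sim g$ means that $f\lesssim g\lesssim f$.

\section{Subanalytic sets}

A subset of an analytic manifold is {\bf subanalytic} if it is locally a projection of a relatively compact semi-analytic set. A {\bf stratification} of a set is a finite partition of it into subanalytic $\Cc^\infty$ submanifolds. Besides the usual stability properties, we need the following elementary facts about a bounded subanalytic set $E$ (see \cite{bm,vdd}). It has a stratification with connected strata, and $\dim \overline E=\dim E$. If $\varphi$ is analytic near $\overline E$, then the number of connected components of $E\cap\varphi^{-1}(x)$ is bounded independently of $x$. We also need the next two statements.

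\begin{pro}[\L ojasiewicz's inequality, {\cite[Theorem 6.4]{bm}}]\label{pro_loj}
If $f$ and $g$ are continuous subanalytic functions on a compact subanalytic set and $g^{-1}(0)\subset f^{-1}(0)$, then $|f|^\nu\lesssim |g|$ for some integer $\nu\ge1$.
\end{pro}

A {\bf quadrant} of $\R^m$ is a set obtained by prescribing the sign ($-$, $0$ or $+$) of every coordinate. We call a function {\bf monomial} if it is the product of some $t^a$ with a nowhere vanishing analytic function.

\begin{thm}[Hironaka \cite{hir64,hir73}]\label{thm_hironaka}\leavevmode
\begin{enumerate}[(a)]
\item Every compact subanalytic set $E\subset\R^n$ is the image, under an analytic mapping, of a compact analytic manifold of dimension $\dim E$.
\item Let $Y$ be a subanalytic subset of a compact analytic manifold $N$ of dimension $m$. There are finitely many analytic mappings $h:\R^m\to N$ and compact sets $L_h\subset\R^m$ such that the $h(L_h)$ cover $N$ and each $h^{-1}(Y)$ is a union of quadrants.
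\item Let $F\not\equiv0$ be analytic on $\R^m$. Every point of $\R^m$ has an open neighborhood $V$ for which there are an $m$-dimensional analytic manifold $V'$ and a proper surjective analytic mapping $\sigma:V'\to V$ such that $(F\circ\sigma)\cdot\det D\sigma$ is monomial in suitable local coordinates centered at any given point of $V'$.
\end{enumerate}
\end{thm}

Parts $(a)$ and $(b)$ are Theorems 0.1 and 0.2 of \cite{bm}. For $(c)$, see \cite[Theorem 1.10]{bm97} or \cite[Theorem 2.3]{watanabe}.

\subsection{Monomial cubes}

\begin{dfn}
A {\bf monomial cube at} $y\in\R^n$ is an analytic mapping $\varphi:Q\to\R^n$ with $\varphi(\Qo)\subset M$ for which there are $a,b\in\N^m$ such that, on $Q$,
\begin{equation}\label{eq_cube}
|\varphi(t)-y|\sim t^a,\qquad \Big|t_j\frac{\pa\varphi}{\pa t_j}(t)\Big|\lesssim t^a\quad(1\le j\le m),\qquad \jac\varphi(t)\sim t^b .
\end{equation}
\end{dfn}

\begin{lem}\label{lem_cubes}
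For each $y\in\R^n$ there is a finite family $\F$ of monomial cubes at $y$ such that $\bigcup_{\varphi\in\F}\varphi(Q)=\mba$ and, for all measurable $f\ge0$ on $M$,
\begin{equation}\label{eq_area}
\int_M f\;\le\;\sum_{\varphi\in\F}\int_{\Qo}(f\circ\varphi)\jac\varphi\;\lesssim\;\int_M f .
\end{equation}
\end{lem}

\begin{proof}
Apply Theorem \ref{thm_hironaka} $(a)$ to $\mba$, and then $(b)$ to the preimage of $M$. We get finitely many analytic mappings $g:\R^m\to\R^n$ and compact sets $L_g$ such that the $g(L_g)$ cover $\mba$ and each $g^{-1}(M)$ is a union of quadrants. We discard those $g$ for which $\jac g\equiv0$, as their images are $\hn^m$-negligible. For each of the others, apply $(c)$ to
$$F(x):=x_1\cdots x_m\,|g(x)-y|^2\,(\jac g(x))^2 .$$
An analytic germ that divides a monomial germ is monomial. Hence, after shrinking and rescaling the local coordinates, the compact set $L_g$ is covered by the images of finitely many analytic mappings $\sigma:[-1,1]^m\to\R^m$ for which
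$$\sigma_1,\ \dots,\ \sigma_m,\qquad |g\circ\sigma-y|^2,\qquad (\jac g)^2\circ\sigma,\qquad \det D\sigma$$
are all monomial near $[-1,1]^m$.

Put $\varphi:=g\circ\sigma$. A nonnegative monomial function has even exponents, so $|\varphi-y|\sim|t^a|$ and $\jac\varphi=(\jac g\circ\sigma)\,|\det D\sigma|\sim|t^b|$ for some $a,b\in\N^m$. The components of $\varphi-y$ are analytic and $O(|t^a|)$, hence divisible by $t^a$. Differentiating $\varphi-y=t^a\xi(t)$, with $\xi$ analytic, gives the second estimate of \eqref{eq_cube}.

Now cut $[-1,1]^m$ along the coordinate hyperplanes and identify each of the $2^m$ pieces with $Q$ by changing signs. No $\sigma_i$ vanishes on $\Qo$, so $\sigma(\Qo)$ lies in a single quadrant. Thus $\varphi(\Qo)$ is either included in $M$ or disjoint from it. Let $\F$ consist of the mappings of the first kind. Since every $\varphi(Q\setminus\Qo)$ is $\hn^m$-negligible, the sets $\varphi(\Qo)$, $\varphi\in\F$, cover almost all of $M$. Their union is therefore dense in $M$, so the compact sets $\varphi(Q)$ cover $\mba$. Each $\varphi_{|\Qo}$ is an immersion, so its fibers are discrete, and hence of bounded cardinality. The area formula now gives \eqref{eq_area}.
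\end{proof}

\section{The case of normal manifolds}

\begin{dfn}[\cite{trace}]\label{dfn_normal}
The manifold $M$ is {\bf connected at} a point $x\in\delta M$ when $M\cap\bou(x,\ep)$ is connected for every sufficiently small $\ep>0$. It is {\bf normal} when this holds at all points of $\delta M$.
\end{dfn}

In this section $M$ is normal. We prove two estimates, in sections \ref{sect_holder} and \ref{sect_poincare}, and derive the theorem from them in section \ref{sect_trace}.

\subsection{H\"older continuity}\label{sect_holder}

\begin{pro}\label{pro_holder}
There are $p_1\ge2$ and $\alpha>0$, depending only on $M$, such that for $p>p_1$ every $u\in W^{1,p}(M)$ agrees almost everywhere with a function of $\Cc^{0,\alpha}(\mba)$, still denoted $u$, and
$$\|u\|_{\Cc^{0,\alpha}(\mba)}\lesssim\|u\|_{W^{1,p}(M)},$$
with a constant independent of $u$.
\end{pro}

\begin{proof}
By density, we may assume that $u$ is smooth on $M$. Fix a family $\F$ given by Lemma \ref{lem_cubes}, say for $y=0$. Set $q:=2m$ and $p_1:=q(1+\beta)$, where $\beta$ is the largest of the exponents $b_j$ of the cubes of $\F$.

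\smallskip
\noindent{\bf Step 1: the estimate on the cubes.} For $p>p_1$ and $\varphi\in\F$, the function $(\jac\varphi)^{-q/(p-q)}$ is integrable on $Q$. H\"older's inequality and \eqref{eq_area} thus give
$$\|v\circ\varphi\|_{L^q(\Qo)}\lesssim\Big(\int_{\Qo}|v\circ\varphi|^p\jac\varphi\Big)^{1/p}\lesssim\|v\|_{L^p(M)} .$$
Apply this to $v=u$ and to $v=|\pa u|$. As $D\varphi$ is bounded, we get $\|u\circ\varphi\|_{W^{1,q}(\Qo)}\lesssim\|u\|_{W^{1,p}(M)}$. By Morrey's inequality on the cube, $u\circ\varphi$ extends to a $\frac12$-H\"older function on $Q$.

Let $X\subset\R^m$ be a union of disjoint translates of $Q$, one for each $\varphi\in\F$. The cubes define a continuous surjection $\Phi:X\to\mba$, and the above extensions define a function $U$ on $X$ with
\begin{equation}\label{eq_U}
U=u\circ\Phi\ \text{ on }\Phi^{-1}(M),\qquad \|U\|_{\Cc^{0,1/2}(X)}\lesssim\|u\|_{W^{1,p}(M)} .
\end{equation}

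\smallskip
\noindent{\bf Step 2: $U$ is constant on the fibers of $\Phi$.} Let $\varphi\in\F$, and let $\gamma:[0,1]\to Q$ be a $\Cc^1$ arc on which $\varphi$ is constant. For $\lambda\in(0,1)$ and $z\in\Qo$, the arc $\gamma_{\lambda,z}:=(1-\lambda)\gamma+\lambda z$ lies in $\Qo$. Since $D\varphi$ is Lipschitz and $D\varphi(\gamma)\gamma'=0$, we have $|(\varphi\circ\gamma_{\lambda,z})'|\lesssim\lambda$. With $G:=|\pa u|\circ\varphi$, H\"older's inequality in the variable $z$ then yields
\begin{align*}
\int_{\Qo}\big|U(\gamma_{\lambda,z}(1))-U(\gamma_{\lambda,z}(0))\big|\,dz
&\lesssim\lambda\int_0^1\!\!\int_{\Qo}G\big((1-\lambda)\gamma(s)+\lambda z\big)\,dz\,ds\\
&\le\lambda^{1-m/q}\,\|G\|_{L^q(\Qo)} .
\end{align*}
Letting $\lambda\to0$, we get $U(\gamma(1))=U(\gamma(0))$.

Now let $x\in\delta M$. The fiber $\Phi^{-1}(x)$ is a finite union of connected manifolds, so by the above $U(\Phi^{-1}(x))$ is finite. On the other hand, as $X$ is compact, $\Phi$ is onto, and $\Phi^{-1}(M)$ is dense in $X$,
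$$U(\Phi^{-1}(x))=\bigcap_{\ep>0}\overline{u(M\cap\bou(x,\ep))} .$$
By normality, the sets on the right are intervals for $\ep$ small. Hence $U(\Phi^{-1}(x))$ is both finite and an interval, and so it is a single point. For $x\in M$ the same holds by \eqref{eq_U}. We can thus extend $u$ to $\mba$ in such a way that $U=u\circ\Phi$ on $X$.

\smallskip
\noindent{\bf Step 3: conclusion.} Let $R:=\{(t,t')\in X\times X:\Phi(t)=\Phi(t')\}$. By Proposition \ref{pro_loj}, $d((t,t'),R)^\nu\lesssim|\Phi(t)-\Phi(t')|$ on $X\times X$, for some $\nu$ that depends only on $\Phi$. The function $U(t)-U(t')$ is $\frac12$-H\"older and, by Step 2, vanishes on $R$. So \eqref{eq_U} gives
$$|u(\Phi(t))-u(\Phi(t'))|\lesssim\|u\|_{W^{1,p}(M)}\,|\Phi(t)-\Phi(t')|^{1/(2\nu)} .$$
As \eqref{eq_U} also bounds $\sup|u|$, the proposition holds with $\alpha:=1/(2\nu)$.
\end{proof}

\subsection{A Poincar\'e inequality at each frontier point}\label{sect_poincare}
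We set
$$p_0:=\max\Big(p_1,\frac{n+2}{\alpha}\Big).$$
The exponents of the cubes at $y$ vary with $y$, and we have no bound on them. The error term $\ep^{n+1}$ below is what allows the same $p_0$ to work at all points.

\begin{lem}\label{lem_poincare}
Let $p>p_0$, $u\in\Cc^\infty(M)\cap W^{1,p}(M)$, and $y\in\delta M$. There is an integer $\kappa\ge1$, depending on $p$, $u$ and $y$, such that for all $\ep\in(0,1)$
\begin{equation}\label{eq_poincare}
\frac1{\ep^{p}}\int_{M\cap\bou(y,\ep)}|u-u(y)|^p\le\kappa\Big(\int_{M\cap\bou(y,\kappa\ep)}|\pa u|^p+\ep^{n+1}\Big).
\end{equation}
\end{lem}

\begin{proof}
Here the constants may depend on everything but $\ep$. Take the family given by Lemma \ref{lem_cubes} at $y$. Let $\varphi$ be one of its cubes, with exponents $a$ and $b$, and choose $c$ such that $t^a/c\le|\varphi(t)-y|\le c\,t^a$. The set
$$D:=\{t\in\Qo:t^a<c\,\ep\}$$
contains $\Qo\cap\varphi^{-1}(\bou(y,\ep))$, and $\varphi(D)\subset\bou(y,c^2\ep)$. Put $G:=|\pa u|\circ\varphi$. By \eqref{eq_area}, it is enough to show that
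\begin{equation}\label{eq_I}
I:=\int_D|u(\varphi(t))-u(y)|^p\,t^b\,dt\lesssim\ep^p\int_DG(t)^p\,t^b\,dt+\ep^{p+n+1} .
\end{equation}

\noindent{\bf First case: $b_j\ge(p-1)a_j$ for all $j$.} On $D$ we have $t^b\le(t^a)^{p-1}\lesssim\ep^{p-1}$ and, by Proposition \ref{pro_holder}, $|u\circ\varphi-u(y)|^p\lesssim\ep^{\alpha p}\le\ep^{n+2}$. Hence $I\lesssim\ep^{p+n+1}$.

\smallskip
\noindent{\bf Second case: $b_j<(p-1)a_j$ for some $j$.} Then $a_j\ge1$, and therefore $b_j+1<pa_j$. We follow the usual proof of Hardy's inequality in the variable $t_j$. For $t\in D$ and $\lambda\in(0,1]$, let $T_\lambda t\in D$ be the point obtained by multiplying $t_j$ by $\lambda$. By \eqref{eq_cube}, $\varphi(T_\lambda t)$ tends to $y$ as $\lambda\to0$, and
$$\Big|\frac{d}{d\lambda}\varphi(T_\lambda t)\Big|\lesssim\frac{(T_\lambda t)^a}{\lambda}\lesssim\ep\,\lambda^{a_j-1}.$$
Since $u$ is continuous at $y$, it follows that
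$$|u(\varphi(t))-u(y)|\lesssim\ep\int_0^1\lambda^{a_j-1}G(T_\lambda t)\,d\lambda .$$
As $T_\lambda D\subset D$, a change of variable gives $\int_DG(T_\lambda t)^p\,t^b\,dt\le\lambda^{-b_j-1}\int_DG(t)^p\,t^b\,dt$. So, by Minkowski's integral inequality,
$$I^{1/p}\lesssim\ep\,\Big(\int_DG(t)^p\,t^b\,dt\Big)^{1/p}\int_0^1\lambda^{a_j-1-(b_j+1)/p}\,d\lambda .$$
The last integral is finite because $b_j+1<pa_j$, which proves \eqref{eq_I}.
\end{proof}

\subsection{The trace on a normal manifold}\label{sect_trace}
For $A\subset\delta M$, let $\Cc^\infty_{\mba\setminus\aba}(\mba)$ be the space of the elements of $\Cc^\infty(\mba)$ that have compact support in $\mba\setminus\aba$, i.e., that vanish on a neighborhood of $\aba$ in $\mba$. We can now prove the main theorem of \cite{trace}.

\begin{thm}\label{thm_trace}
Let $M$ be normal, let $p\in(p_0,\infty)$, and let $A\subset\delta M$ be a subanalytic set of dimension $k$.
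\begin{enumerate}[(i)]
\item The space $\Cc^\infty(\mba)$ is dense in $W^{1,p}(M)$.
\item Restriction to $A$ maps $\Cc^\infty(\mba)$, with the norm of $W^{1,p}(M)$, continuously into $L^p(A,\hn^k)$. It therefore has a unique continuous extension $\tra_A:W^{1,p}(M)\to L^p(A,\hn^k)$.
\item For every stratification $\mathcal S$ of $A$, the closure of $\Cc^\infty_{\mba\setminus\aba}(\mba)$ in $W^{1,p}(M)$ is $\bigcap_{Y\in\mathcal S}\ker\tra_Y$.
\end{enumerate}
\end{thm}

\begin{proof}
\noindent{\bf Proof of $(i)$.} Let $H$ be the closure of $\Cc^\infty(\mba)$ in $W^{1,p}(M)$. It is stable under multiplication by smooth functions on $\R^n$. It suffices to show that $H$ contains any given $u\in\Cc^\infty(M)\cap W^{1,p}(M)$. Set
$$Z:=\{z\in\R^n:\ \zeta(z)=0\text{ for every }\zeta\in\Cc_0^\infty(\R^n)\text{ such that }\zeta u\in H\}.$$
This set is closed. It is included in $\delta M$, because $\zeta u\in\Cc_0^\infty(M)\subset H$ when $\supp\zeta$ misses $\delta M$. Moreover,
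\begin{equation}\label{eq_local}
\theta u\in H\quad\text{for every }\theta\in\Cc_0^\infty(\R^n)\text{ with }Z\cap\supp\theta=\emptyset .
\end{equation}
Indeed, by compactness there are finitely many $\zeta_i$ with $\zeta_iu\in H$ and $\rho:=\sum\zeta_i^2>0$ on $\supp\theta$, and then $\theta u=\sum(\theta\zeta_i/\rho)\,\zeta_iu$. So we only have to prove that $Z$ is empty.

Suppose it is not. Let $Z_\kappa$ be the set of the $y\in Z$ for which \eqref{eq_poincare} holds with the constant $\kappa$ for all $\ep\in(0,1)$. By Lemma \ref{lem_poincare}, the $Z_\kappa$ cover $Z$. Baire's theorem thus provides an integer $\kappa$ and an open set $V\subset\R^n$ such that
$$\emptyset\ne Z\cap V\subset\overline{Z_\kappa}.$$
Fix $\theta\in\Cc_0^\infty(V)$ which is nonzero at some point of $Z$. We will show that $\theta u\in H$, contrary to the definition of $Z$.

For $\ep\in(0,\frac13)$, let $\{y_1,\dots,y_l\}$ be a maximal subset of $Z_\kappa$ whose points are at least $\ep$ apart. The balls $\bou(y_i,2\ep)$ cover $Z\cap V$. Comparing volumes, we see that $l\lesssim\ep^{-n}$ and that each point lies in a bounded number of the balls $\bou(y_i,3\kappa\ep)$. Here and below, the constants do not depend on $\ep$. Fix a smooth function $\eta:\R^n\to[0,1]$, supported in $\bou(0,3)$ and equal to $1$ on $\bou(0,2)$, and put
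$$\eta_i(x):=\eta\Big(\frac{x-y_i}{\ep}\Big),\qquad \chi_i:=\eta_i\prod_{1\le j<i}(1-\eta_j),\qquad \chi_0:=\prod_{1\le j\le l}(1-\eta_j).$$
Then $\chi_0+\dots+\chi_l=1$ and $\chi_0$ vanishes near $Z\cap V$. For $i\ge1$, the function $\chi_i$ is supported in $\bou(y_i,3\ep)$ and, by bounded overlap, $|\pa\chi_i|\lesssim1/\ep$. Define
$$u_\ep:=\chi_0u+\sum_{i=1}^lu(y_i)\chi_i .$$
By \eqref{eq_local} applied to $\theta\chi_0$, we have $\theta u_\ep\in H$. Since $u-u_\ep=\sum_{i=1}^l\chi_i\cdot(u-u(y_i))$, bounded overlap and \eqref{eq_poincare} give
\begin{align*}
\|u-u_\ep\|^p_{W^{1,p}(M)}
&\lesssim\sum_{i=1}^l\int_{M\cap\bou(y_i,3\ep)}\Big(|\pa u|^p+\frac{|u-u(y_i)|^p}{\ep^p}\Big)\\
&\lesssim\sum_{i=1}^l\Big(\int_{M\cap\bou(y_i,3\kappa\ep)}|\pa u|^p+\ep^{n+1}\Big)\\
&\lesssim\int_{\{x\in M:\;d(x,\delta M)<3\kappa\ep\}}|\pa u|^p\;+\;\ep .
\end{align*}
This tends to $0$ with $\ep$, because $\delta M$ is closed and disjoint from $M$. Hence $\theta u=\lim\theta u_\ep\in H$, which is the desired contradiction.

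\medskip
\noindent{\bf Proof of $(ii)$.} By Theorem \ref{thm_hironaka} $(a)$, $\aba$ is a Lipschitz image of a compact $k$-dimensional manifold, so $\hn^k(A)<\infty$. By Proposition \ref{pro_holder}, we have for every $u\in W^{1,p}(M)$
$$\|u_{|A}\|_{L^p(A,\hn^k)}\le\hn^k(A)^{1/p}\,\sup_\mba|u|\lesssim\|u\|_{W^{1,p}(M)} .$$
Thus $\tra_Au:=u_{|A}$ is a continuous extension, and it is the only one by $(i)$.

\medskip
\noindent{\bf Proof of $(iii)$.} A continuous function which is zero $\hn^{\dim Y}$-almost everywhere on a manifold $Y$ is zero on $\overline Y$. Therefore
$$\bigcap_{Y\in\mathcal S}\ker\tra_Y=\{u\in W^{1,p}(M):u=0\text{ on }\aba\},$$
and this closed subspace contains $\Cc^\infty_{\mba\setminus\aba}(\mba)$. Let $u$ belong to it and, for $\tau>0$, put $u^\tau:=u-\max(-\tau,\min(u,\tau))$. We have $|u-u^\tau|\le\tau$ and $\pa(u-u^\tau)=\mathbf 1_{\{0<|u|<\tau\}}\,\pa u$ almost everywhere. So $u^\tau$ tends to $u$ in $W^{1,p}(M)$ as $\tau\to0$, and it suffices to approximate $u^\tau$.

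This function vanishes outside the compact set $K:=\{x\in\mba:|u(x)|\ge\tau\}$, which is disjoint from $\aba$. Take $\theta\in\Cc_0^\infty(\R^n\setminus\aba)$ equal to $1$ on $K$ and, by $(i)$, a sequence $v_i\in\Cc^\infty(\mba)$ tending to $u^\tau$. The functions $\theta v_i$ belong to $\Cc^\infty_{\mba\setminus\aba}(\mba)$ and tend to $\theta u^\tau=u^\tau$.
\end{proof}

\begin{rem}
The threshold $p_0$ depends neither on $A$ nor on $\mathcal S$. The proof also shows that $\tra_Au$ is the restriction to $A$ of the H\"older continuous representative of $u$, so that $\tra_A$ is bounded for the supremum norm as well.
\end{rem}

\section{The general case}

We now drop the assumption that $M$ is normal. In the last section of \cite{trace}, multivalued traces on such manifolds are obtained by applying Theorem \ref{thm_trace} to a normalization of $M$, and we do not repeat this construction. We only observe that the converse of $(i)$, also due to \cite{trace}, can be proved without it. The definition of $p_1$ and Step 1 of the proof of Proposition \ref{pro_holder} did not use normality. So, for $p>p_1$ and $u\in\Cc^\infty(M)\cap W^{1,p}(M)$, we still have
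\begin{equation}\label{eq_sup}
\sup_M|u|\lesssim\|u\|_{W^{1,p}(M)} .
\end{equation}

\begin{cor}\label{cor_normal}
If $\Cc^\infty(\mba)$ is dense in $W^{1,p}(M)$ for some $p>p_1$, then $M$ is normal.
\end{cor}

\begin{proof}
Suppose that $M$ is not connected at $x\in\delta M$. By the topological conic structure of subanalytic sets \cite[Chapter 9]{vdd}, for $\ep$ small $M\cap\bou(x,\ep)$ has two connected components whose closures contain $x$. Take $\theta\in\Cc_0^\infty(\bou(x,\ep))$ with $\theta(x)=1$, and let $u$ be equal to $\theta$ on one of these components and to $0$ on the rest of $M$. Then $u\in\Cc^\infty(M)\cap W^{1,p}(M)$, and $\sup_M|u-v|\ge\frac12$ for every $v\in\Cc^\infty(\mba)$. By \eqref{eq_sup}, $u$ is not in the closure of $\Cc^\infty(\mba)$.
\end{proof}

\end{document}
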